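# Inter-radical motion can reach the exact sensitivity limit of a radical pair compass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong coupling between the radicals suppresses the response of a radical pair compass. Simulations show that modulating their distance restores it, but do not show how far the improvement can go. We determine the limit exactly. For Larmor frequency $\omega$, forward rate $k$ and maximal recombination rate $K$, the Fisher information of the yield about the field direction never exceeds $\frac8e\frac{K}{K+k}(\omega/k)^2$, whatever the control. We also obtain the sharp limit for two fields a finite distance apart. We then prove that distance modulation alone approaches both limits, with relative anisotropy tending to one, when hyperfine interactions are fast and inter-radical couplings are stronger still. This holds for any number of nuclei, provided one has spin 1, and for almost all hyperfine tensors. In the same regime the static pair has no directional response.

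*Introduction.*—Migratory birds take their bearings from the geomagnetic field, possibly by means of radical pairs in cryptochrome [1,2]. Hyperfine and Zeeman interactions interconvert the singlet and triplet states of the pair, and spin-selective recombination turns this motion into a direction-dependent yield. Exchange and electron-electron dipolar (EED) couplings hinder the interconversion and can remove most of the signal [3].

Smith *et al.* [4] showed numerically that modulating the inter-radical distance lifts this suppression. With optimal control they reached a relative anisotropy $\chi=0.73$ for one nucleus. Later simulations [5], with up to four nuclei, reached an orientational contrast of $0.863$ and up to 97% of the quantum Fisher information of the driven steady state. Conformational switching [6] and further numerical control methods [7] have also been explored.

However, the steady-state benchmark of Refs. [5,8] changes with the drive, so it cannot show that a drive is optimal. A universal benchmark is due to Vitalis and Kominis [9]. For equal singlet and triplet reaction rates $k$ and arbitrary measurements, they bounded the Fisher information by $8(\omega/k)^2$ in our units. Their control scheme came within a factor of two of the corresponding precision. In the cryptochrome scheme the forward reaction carries no spin selectivity, and we will see that this bound is out of reach.

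In this work we find the exact limit for that scheme and a protocol that attains it. We then show that the inter-radical distance is the only control needed. The results are analytical, and the remaining proofs are in the Supplemental Material (SM).

*Driven model.*—We use the model of Ref. [4],

$$\dot\rho=-i[H(t),\rho]-\tfrac12k_b(t)\{P_S,\rho\}-k\rho,\qquad \Phi=\int_0^\infty k_b\,\mathrm{Tr}[P_S\rho]\,dt. \tag{1}$$

Here $P_S$ is the singlet projector and $\rho(0)=P_S/Z$, with $Z$ the nuclear dimension. The Hamiltonian is

$$H(t)=\boldsymbol\omega\cdot\mathbf S+H_{\rm hf}+H_{ee}(r(t)),\qquad H_{\rm hf}=\mathbf S_1\cdot\mathbf h_1+\mathbf S_2\cdot\mathbf h_2, \tag{2}$$

where $\mathbf S=\mathbf S_1+\mathbf S_2$, $\boldsymbol\omega$ is the Larmor vector and $\mathbf h_i=\sum_j\mathbf A_{ij}\mathbf I_{ij}$. With $z$ along the inter-radical axis,

$$H_{ee}=-2J\,\mathbf S_1\!\cdot\mathbf S_2-D\,(3S_{1z}S_{2z}-\mathbf S_1\!\cdot\mathbf S_2).$$

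The distance lies in $[r_0,r_0+\Delta]$, and

$$J=J_0e^{-\beta(r-r_0)},\qquad k_b=Ke^{-\beta(r-r_0)},\qquad D=D_0(r_0/r)^3 .$$

We use the triplet states $|\nu\rangle=(\mathbf S_1-\mathbf S_2)_\nu|S\rangle$, $\nu=x,y,z$, and the projectors $P_0=|z\rangle\langle z|$ and $P_\perp=1-P_S-P_0$. Up to a multiple of the identity,

$$H_{ee}=(2J+D/2)P_S+\tfrac32DP_0. \tag{3}$$

For two fields with yields $\Phi$ and $\Phi'$, the relative anisotropy is $\chi=|\Phi'-\Phi|/\max(\Phi,\Phi')$. When the field turns through an angle $\theta$, the Fisher information per radical pair is

$$F=\frac{(\partial_\theta\Phi)^2}{\Phi(1-\Phi)} .$$

We write $v=K/(K+k)$, the yield of a pair that stays in the singlet at $r_0$.

*Limit on any driven compass.*—The first result allows far more than distance modulation.

**Theorem 1.** *In Eq. (1), let $H(t)=\boldsymbol\omega\cdot\mathbf S+H_0(t)$, where $H_0(t)$ is any Hamiltonian on the electrons and a finite auxiliary system. Let $0\le k_b(t)\le K$ and let the initial state be arbitrary. Assume that $H_0$, $k_b$ and the initial state do not depend on $\boldsymbol\omega$.*

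*(a) For two fields with $w=|\boldsymbol\omega'-\boldsymbol\omega|>0$, define $\alpha\in(0,\pi/4)$ by $\tan2\alpha=2w/k$. Then*

$$\big(\sqrt{\Phi'}-\sqrt\Phi\big)^2\le\Phi_*(w):=2v\sin^2\!\alpha\;e^{-k\alpha/w}. \tag{4}$$

*(b) Wherever $0<\Phi<1$,*

$$F\le F_*:=\frac8e\,\frac{K}{K+k}\,\frac{\omega^2}{k^2}. \tag{5}$$

The theorem covers microwave pulses, polarized nuclei and finite quantum environments. In particular, a compass with $\chi=1$ has a yield of at most $\Phi_*$.

*The optimal protocol.*—Let $\boldsymbol\omega'-\boldsymbol\omega=w\hat{\mathbf z}$. Suppose for now that instantaneous electron gates are available. Between gates, let the amplitudes evolve with generator $-KP_S/2$ in the first field and $-iwS_z-KP_S/2$ in the second. The survival factor $e^{-kt}$ is kept separate.

A first gate takes $|S\rangle$ to $|x\rangle$. In the first field the pair stays there. In the second it evolves to $\cos wt\,|x\rangle+\sin wt\,|y\rangle$, and reaches the angle $\alpha$ at $t_*=\alpha/w$.

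At the times $t_j=t_*+j\delta$, $j=1,\dots,n$, we apply a real rotation in the plane of $|y\rangle$ and $|S\rangle$. It is chosen to move population into the singlet so that, in the second field, the angle returns from $\alpha+w\delta$ to $\alpha$. These rotations fix $|x\rangle$, so $\Phi=0$.

In the second field, each rotation multiplies the triplet population by $\varrho=\cos^2(\alpha+w\delta)/\cos^2\alpha$. Population moved at time $t_j$ contributes to the yield with weight $ve^{-kt_j}$. Letting $n\to\infty$ and then $\delta\to0$ gives

$$\Phi'=v\sum_{j=1}^ne^{-kt_j}\varrho^{\,j-1}(1-\varrho)\;\longrightarrow\;ve^{-kt_*}\frac{2w\tan\alpha}{k+2w\tan\alpha}=\Phi_*(w). \tag{6}$$

The last equality uses $k=2w\cot2\alpha$.

The best compass therefore waits while the signal builds up, and then reads it out continuously as it forms. For $w\ll k$ the wait is one lifetime. A single readout gives $\Phi'=ve^{-kt}\sin^2wt$, which in this regime is at most $2/e$ of the optimum. Waiting before harvesting at a steady rate is a familiar strategy in resource economics [10]. Continuous monitoring also helps in sensing with erasure qubits [11], where losses are detected and the probe is reset.

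*Reaching the limit by motion alone.*—The distance controls only the two energies in Eq. (3) and the rate $k_b$. Nevertheless, it can implement this protocol. Call $H_{\rm hf}$ *symmetry-free* if only multiples of the identity commute with all of $P_S$, $P_0$ and $H_{\rm hf}$.

**Theorem 2.** *Let $H_{\rm hf}$ be symmetry-free, $\Delta>0$, $D_0>0$ and $J_0\notin\{0,-D_0/4,D_0/2\}$. In Eq. (2), replace $H_{\rm hf}$ by $\lambda H_{\rm hf}$ and $H_{ee}$ by $\kappa H_{ee}$, keeping the fields and rates fixed. Let $\boldsymbol\omega'-\boldsymbol\omega=w\hat{\mathbf z}$ with $w>0$, and let $\epsilon>0$. For every sufficiently large $\lambda$, and then every sufficiently large $\kappa$:*

*(a) some smooth trajectory $r(t)\in[r_0,r_0+\Delta]$ gives $\Phi\le\epsilon$ and $\Phi'\ge\Phi_*(w)-\epsilon$;*

*(b) some such trajectory gives $F\ge F_*-\epsilon$ at some field direction.*

*For the static pair $r\equiv r_0$, the yield tends to $v$ in every field as $\kappa\to\infty$.*

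The pair rests at $r_0$ almost all the time. There the strong couplings protect the $|x\rangle,|y\rangle$ subspace, in which the signal accumulates. Short bursts of motion apply the gates and undo the hyperfine phases acquired in between.

*Larger spin systems.*—The hypothesis of Theorem 2 places no restriction on the number of nuclei.

**Theorem 3.** *(a) For a single spin-1 nucleus, $H_{\rm hf}$ is symmetry-free if the principal values of its symmetric hyperfine tensor have distinct nonzero moduli and $\hat{\mathbf z}$ lies in no principal plane.*

*(b) Consider any set of nuclei that includes one of spin 1, distributed in any way between the radicals. The symmetric hyperfine tensors for which $H_{\rm hf}$ is not symmetry-free form a set of measure zero.*

The flavin N5 tensor tabulated in Ref. [4] satisfies (a). Its principal values are about $-0.100$, $-0.087$ and $1.757$ mT. The inter-radical vector given there, $(8.51,-14.25,6.55)$ Å, has a nonzero component along each principal axis.

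*Discussion.*—Take the parameters of Ref. [4]: $K=2\,\mu{\rm s}^{-1}$, $k=1\,\mu{\rm s}^{-1}$ and a $50\,\mu$T field, so that $\omega=8.80\,\mu{\rm s}^{-1}$.

- The Fisher limit is $F_*\approx152$. No drive allows $N$ pairs a standard error below $4.6^\circ/\sqrt N$ for unbiased estimation of the direction.
- For perpendicular fields, $\Phi_*\approx0.60$. The yields approach $0$ and $0.60$, so $\chi\to1$, against the value $0.73$ found in Ref. [4].
- For opposite fields along $z$, the yields approach $0$ and $0.62$. Driving was known to break field-inversion symmetry, but the effect reported in Ref. [5] was below 0.1%. It can in fact give full contrast.

Theorem 1 holds at all couplings, whereas Theorem 2 is asymptotic. The numerical optima of Refs. [4,5] were obtained at finite couplings, so these are not comparisons at equal parameters. In particular, the EED coupling of the flavin-tryptophan pair is weaker than the N5 hyperfine coupling, which places that pair outside our limit. Our construction neglects relaxation. It also gives no estimate of the required $\lambda$ and $\kappa$, which may grow rapidly with the number of nuclei.

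We therefore do not suggest that protein motion realizes this protocol. The results fix the best performance of the driven radical pair mechanism, and show that no additional control can raise it above what distance modulation approaches.

## Supplemental Material

### I. Proof of the sensitivity limit

Bounding the growth of sensitivity by a differential inequality is a known strategy in noisy metrology [12]. Here a $2\times2$ matrix certificate gives the exact constants.

Let $\psi(t)$ be the matrix solution of

$$\dot\psi=-(iH+\tfrac12k_bP_S)\psi,\qquad\psi(0)=\rho(0)^{1/2}.$$

Use the real inner product $\langle\xi,\zeta\rangle=\mathrm{Re\,Tr}\,\xi^\dagger\zeta$. Then $\rho=e^{-kt}\psi\psi^\dagger$, $\|\psi\|\le1$ and

$$\Phi=\int_0^\infty e^{-kt}k_b\|P_S\psi\|^2dt=1-k\int_0^\infty e^{-kt}\|\psi\|^2dt. \tag{S1}$$

For part (a) we consider the pair $(\phi,\psi)$, where $\phi$ is the solution in the second field. For part (b) we consider $(\eta,\psi)$, where $\eta=\partial_\theta\psi$. The perturbation is $wG$ or $\omega G$ respectively, where $G$ is a component of $\mathbf S$. Thus $\|G\|=1$ and $GP_S=0$. By Duhamel's formula, $\|\phi-\psi\|\le wt$ and $\|\eta\|\le\omega t$.

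Let $X=X_S+X_T$ be the Gram matrix of the pair, split into its singlet and triplet parts. Differentiation gives

$$\dot X=-k_bX_S+j\Lambda .$$

In case (a), $\Lambda=\begin{pmatrix}0&w\\w&0\end{pmatrix}$ and $j=\langle\psi,-iG\phi\rangle$. In case (b), $\Lambda=\mathrm{diag}(2\omega,0)$ and $j=\langle\eta,-iG\psi\rangle$.

Only triplet components enter $j$. Since $\langle\xi,-iG\xi\rangle=0$, we may subtract from either vector its projection on the other without changing $j$. The Cauchy–Schwarz inequality then gives $|j|\le\sqrt{\det X_T}$.

**Lemma 1.** *Let $m(t)\ge0$ be a real symmetric $2\times2$ matrix, piecewise continuous for $t>0$ and bounded at large $t$. Set $Q(t)=k\int_t^\infty e^{-k(s-t)}m(s)\,ds$. Suppose that $m(t)\ge R$ for a constant matrix $R$, and that*

$$2k\sqrt{\det m}\ge|\mathrm{Tr}\,Q\Lambda|. \tag{S2}$$

*Then, provided the limit exists,*

$$\int_0^\infty e^{-kt}k_b\,\mathrm{Tr}[RX_S]\,dt\le v\lim_{t\downarrow0}\mathrm{Tr}[QX].$$

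*Proof.* Since $\dot Q=kQ-km$,

$$e^{kt}\frac d{dt}\big(e^{-kt}\mathrm{Tr}\,QX\big)=-\mathrm{Tr}[(km+k_bQ)X_S]-k\,\mathrm{Tr}[mX_T]+j\,\mathrm{Tr}\,Q\Lambda .$$

Positive $2\times2$ matrices obey $\mathrm{Tr}[mX_T]\ge2\sqrt{\det m\det X_T}$. By (S2), the last two terms therefore have a nonpositive sum. Also $Q\ge R$, because $Q$ is an average of $m$. Hence

$$km+k_bQ\ge k_b(km/K+Q)\ge k_bR/v .$$

Integrate over $t$. The boundary term at infinity vanishes. ∎

**Proof of Theorem 1(a).** Write $\tau=\tan\alpha$ and $t_*=\alpha/w$, so that $k=w(1-\tau^2)/\tau$.

For $t\ge t_*$, put $g=\cos\alpha\,e^{-w\tau(t-t_*)}$ and choose

$$m=\begin{pmatrix}1&-g\\-g&g^2/\cos^2\alpha\end{pmatrix}.$$

Then $Q_{11}=1$, $Q_{12}=-(1-\tau^2)g$ and $Q_{22}(t_*)=\cos2\alpha$. Since $\sqrt{\det m}=\tau g$, (S2) holds with equality.

For $t<t_*$, put $g=\cos wt$ and choose

$$m=\frac{\sin^2\alpha}{\sin^2wt}\,e^{k(t-t_*)}\begin{pmatrix}1&-g\\-g&1\end{pmatrix}.$$

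Then

$$Q=e^{k(t-t_*)}\sin^2\!\alpha\left[\begin{pmatrix}2&0\\0&0\end{pmatrix}+\frac{k}{w\sin wt}\begin{pmatrix}g&-1\\-1&g\end{pmatrix}\right]. \tag{S3}$$

Indeed, this matrix satisfies $\dot Q=kQ-km$ and matches the values above at $t_*$. Again (S2) holds with equality.

On $(0,t_*)$ the scalar prefactor of $m$ has logarithmic derivative $k-2w\cot wt<0$, and it equals 1 at $t_*$. So it is at least 1. At all times, therefore, $0\le g\le1$ and, for every $\mu\ge1$,

$$m\ge\begin{pmatrix}1&-g\\-g&g^2\end{pmatrix}\ge R:=\mathrm{diag}(1-\mu^{-1},\,1-\mu).$$

The second inequality holds because the difference has positive first entry and determinant $(1-\mu^{-1})(1-g^2)\ge0$.

The singular matrix term in (S3) contributes nothing as $t\downarrow0$, because

$$g(\|\phi\|^2+\|\psi\|^2)-2\langle\phi,\psi\rangle=\|\phi-\psi\|^2-(1-g)(\|\phi\|^2+\|\psi\|^2)=O(t^2).$$

Thus $\mathrm{Tr}\,QX\to2\sin^2\!\alpha\,e^{-kt_*}$, and Lemma 1 gives

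$$(1-\mu^{-1})\Phi'-(\mu-1)\Phi\le\Phi_*.$$

By symmetry we may assume $\Phi'\ge\Phi$. Taking $\mu=\sqrt{\Phi'/\Phi}$, or $\mu\to\infty$ if $\Phi=0$, proves Eq. (4). ∎

**Proof of Theorem 1(b).** For real $f$, take

$$R=\begin{pmatrix}1&-f\\-f&f^2\end{pmatrix},\qquad m=\begin{pmatrix}a&-f\\-f&f^2+b\end{pmatrix}.$$

For $kt<1$ choose $a=e^{kt-1}/(kt)^2$ and $b=(\omega/k)^2e^{kt-1}$. For $kt\ge1$ choose $a=1$ and $b=(\omega/k)^2$.

Since $a\ge1$, we have $m\ge R$ and $\det m\ge ab$. Integration gives $Q_{11}=e^{kt-1}/(kt)$ for $kt<1$, and $Q_{11}=1$ afterwards. Hence $k\sqrt{ab}=\omega Q_{11}$, which proves (S2).

Moreover $Q_{12}=-f$ and $Q_{22}(0)=f^2+2\omega^2/(ek^2)$. Using $\|\eta\|\le\omega t$ and $v\le1$, Lemma 1 gives

$$\int_0^\infty e^{-kt}k_b\|P_S(\eta-f\psi)\|^2dt\le f^2+F_*/4 .$$

Pairing with $P_S\psi$ and applying Cauchy–Schwarz gives

$$(\tfrac12\partial_\theta\Phi-f\Phi)^2\le\Phi\,(f^2+F_*/4).$$

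The choice $f=-\partial_\theta\Phi/[2(1-\Phi)]$ proves Eq. (5). ∎

### II. Absence of symmetry implies full control

Put $\mathbf p=(\mathbf h_1-\mathbf h_2)/2$ and $\mathbf q=(\mathbf h_1+\mathbf h_2)/2$. The electronic matrix elements of $H_{\rm hf}$ are

$$\langle S|H_{\rm hf}|S\rangle=0,\qquad\langle S|H_{\rm hf}|\nu\rangle=p_\nu,\qquad\langle\sigma|H_{\rm hf}|\nu\rangle=i\sum_\mu\varepsilon_{\mu\nu\sigma}q_\mu. \tag{S4}$$

Label $P_S,P_0,P_\perp$ as $P_1,P_2,P_3$. The only nonzero diagonal block of $H_{\rm hf}$ is $E=P_3H_{\rm hf}P_3=q_zS_z$.

For general quantum systems, absence of symmetry does not imply controllability [13]. Here it does, because there are three projectors. The idea of recovering products from commutators of blocks comes from root-graded Lie algebras [14].

**Lemma 2.** *If $H_{\rm hf}$ is symmetry-free, the complex Lie algebra $\mathfrak g$ generated by the $P_i$ and the blocks $P_iH_{\rm hf}P_j$ contains every operator on the spin space $V$.*

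*Proof.* Commutators with the projectors show that $\mathfrak g_{ij}:=P_i\mathfrak gP_j\subset\mathfrak g$ for $i\ne j$. Let $\mathcal A$ be the associative algebra generated by the $P_i$ and these $\mathfrak g_{ij}$. It is closed under adjoints and under $[E,\cdot\,]$.

For $a\in\mathcal A$ we have $EaP_1=[E,a]P_1$. So the span of $\mathcal AP_1V$ is invariant under $\mathcal A$ and $E$, and it equals $V$ by the absence of symmetry.

If $C$ commutes with $\mathcal A$, then

$$CEaP_1=[E,a]P_1C=EC\,aP_1 .$$

Thus $C$ commutes with $E$ as well, and is scalar. By the double commutant theorem, $\mathcal A=\mathrm{End}\,V$.

Call a product $Y_{i_0i_1}Y_{i_1i_2}\cdots$ with $Y_{ij}\in\mathfrak g_{ij}$ a walk, and call it full if it visits all three indices. Full walks span a two-sided ideal of $\mathcal A$. This ideal contains $P_1\mathcal AP_2\mathcal AP_3\ne0$, so it is all of $\mathrm{End}\,V$.

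We claim that every full walk with distinct endpoints lies in $\mathfrak g$. For distinct $i,j,l$,

$$Y_{ij}Y_{jl}=[Y_{ij},Y_{jl}]\in\mathfrak g_{il}.$$

This deletes the middle index, and proves the claim for walks with two factors.

A longer full walk contains three consecutive distinct indices $i,j,l$. If $j$ occurs elsewhere, delete it, and the walk stays full. Otherwise, up to reversal, the walk contains $i,j,l,i$. If $l$ occurs elsewhere, delete it instead. If it does not, the walk is exactly $i,j,l,i$, whose endpoints coincide. The claim follows by induction.

Thus $\mathfrak g$ contains all off-diagonal blocks. These generate all traceless operators, and $P_1$ supplies the trace. ∎

### III. Synthesis of the protocol: proof of Theorem 2

We use averaging [15] and the compact-group argument of Jurdjevic and Sussmann [16]. Global phases are ignored.

**Three elementary motions.** Let $\mathbf E(r)=(2J+D/2,\,3D/2)$. By hypothesis, the three gaps between the levels of Eq. (3) are nonzero at $r_0$. These gaps and the ratio $J/D$ are nonconstant analytic functions of $r$. We can therefore choose $r_1\in(r_0,r_0+\Delta]$ such that:

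- $\mathbf E(r_0)$ and $\mathbf E(r_1)$ are linearly independent;
- each gap at $r_1$ is nonzero and differs from its value at $r_0$.

Fix $\lambda$ and let $\kappa\to\infty$. In the interaction picture of $\kappa H_{ee}$, the generator is bounded. For the holds and loops below, its time integral differs from that of its average by $O(1/\kappa)$ on bounded intervals. Integration by parts shows that the propagators then differ by $O(1/\kappa)$ as well.

*Kicks.* Spend times $u_0/\kappa$ at $r_0$ and $u_1/\kappa$ at $r_1$. The positive cone of $\mathbf E(r_0)$ and $\mathbf E(r_1)$ contains a translate of $[0,2\pi]^2$. So bounded $u_0,u_1$ realize any $e^{i(aP_S+bP_0)}$, with duration and error $O(1/\kappa)$.

*Holds.* Stay at $r_0$, and afterwards cancel the phases due to $H_{ee}$ with a kick. Only diagonal blocks survive the averaging, so the limiting generator is

$$-i(\lambda q_z+\omega_z)S_z-\tfrac12KP_S. \tag{S5}$$

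For a static singlet-born pair this gives $\|\psi\|^2\to e^{-Kt}$. Hence $\Phi\to v$ by (S1), which is the last assertion of the theorem.

*Loops.* Choose $u_0,u_1>0$ with $u_0\mathbf E(r_0)+u_1\mathbf E(r_1)\in2\pi\mathbb Z^2$. Visit $r_0,r_1,r_0,r_1$ for times $s_0,\,s_1,\,u_0-s_0,\,u_1-s_1$, all divided by $\kappa$, and repeat. The phases close after each loop, and the averaged hyperfine Hamiltonian is

$$H_L=\sum_{ij}c_{ij}P_iH_{\rm hf}P_j,\qquad c_{ii}=1 .$$

If levels $i\ne j$ have gaps $g_0$ at $r_0$ and $g_1$ at $r_1$, direct integration gives

$$c_{ij}=\frac{g_0^{-1}-g_1^{-1}}{i(u_0+u_1)}\Big[e^{ig_0s_0}-1-e^{i(g_0s_0+g_1s_1)}+e^{i(g_0u_0+g_1s_1)}\Big].$$

This is a nonzero analytic function of $(s_0,s_1)$. We fix a point at which all $c_{ij}\ne0$.

The averaged Zeeman and recombination terms are bounded independently of $\lambda$. Looping for a time $t/\lambda$ therefore realizes $e^{-itH_L}+O(1/\lambda)$ in either field.

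**Arbitrary gates.** Consider the closure of all products of kicks, global phases and operators $e^{-itH_L}$ with $t\ge0$. It is a closed subsemigroup of the compact group $U(V)$, hence a subgroup. Its complexified Lie algebra contains the $P_i$ and $H_L$, and therefore every block of $H_{\rm hf}$. By Lemma 2 the subgroup is $U(V)$.

By compactness, for any $\epsilon'>0$ finitely many such products approximate every unitary to within $\epsilon'$. After $\kappa\to\infty$, every unitary can thus be realized in time $O(1/\lambda)$ with error $\epsilon'+O(1/\lambda)$. The constants depend on $\epsilon'$ but not on the target, so the target may itself depend on $\lambda$.

**Assembly.** Fix $\delta$ and $n$ so that the sum in Eq. (6) exceeds $\Phi_*-\epsilon/2$. Implement the waiting periods by holds, and stay at $r_0$ after the last gate.

The two fields give the generator (S5) and the same generator plus $-iwS_z$. The common term $-i(\lambda q_z+\omega_z)S_z$ commutes with $S_z$ and $P_S$. We cancel it by including the inverse of its propagator in the next gate. After the last gate it does not affect the norm.

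All propagators are contractions, so gate errors add. Taking $\kappa\to\infty$ and then $\lambda\to\infty$, the norm $\|\psi(t)\|$ in either field comes within $(n+1)\epsilon'$ of its ideal value. By (S1) and bounded convergence, the yields come within $2(n+1)\epsilon'$ of theirs. Choose $\epsilon'$ small enough.

Finally, at fixed $\lambda$ and $\kappa$, the piecewise constant trajectory can be smoothed with an arbitrarily small change in $L^1$, and hence in the yields. This proves (a).

For (b), apply (a) to the fields $\omega(\cos\theta,0,\sin\theta)$ at $\theta=\mp\theta_0$, for which $w=2\omega\sin\theta_0$. Since $F\ge4(\partial_\theta\sqrt\Phi)^2$, the mean value theorem gives a direction with

$$F\ge(\sqrt{\Phi'}-\sqrt\Phi)^2/\theta_0^2 .$$

The right side can be made arbitrarily close to $\Phi_*(2\omega\sin\theta_0)/\theta_0^2$. For small $w$ we have $\Phi_*(w)\sim2vw^2/(ek^2)$, so this ratio tends to $F_*$ as $\theta_0\to0$. ∎

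### IV. Generic hyperfine couplings: proof of Theorem 3

An operator $C$ that commutes with $P_S$, $P_0$ and $H_{\rm hf}$ is block diagonal. Its singlet block $C_S$ commutes with the singlet block of any product of these operators. By (S4), it therefore commutes with

$$p_z^2,\qquad N=p_x^2+p_y^2,\qquad W=ip_z(q_xp_y-q_yp_x),$$

and with $W^\dagger$. These come from $H_{\rm hf}P_0H_{\rm hf}$, $H_{\rm hf}P_\perp H_{\rm hf}$ and $H_{\rm hf}P_0H_{\rm hf}P_\perp H_{\rm hf}$.

**One nucleus.** Place the nucleus on radical 1. Then $p_\nu=q_\nu=\mathbf a_\nu\cdot\mathbf I$, where $\mathbf a_\nu$ are the columns of $\mathbf A/2$. Define

$$M=\mathbf A^2/4,\qquad\mathbf n=\mathbf a_x\times\mathbf a_y,\qquad\mathbf d=(M\hat{\mathbf z})\times\hat{\mathbf z},\qquad\mathbf b=\mathbf a_z\times\mathbf n=\tfrac12\mathbf A\mathbf d .$$

The hypothesis implies that $\hat{\mathbf z}$, $M\hat{\mathbf z}$ and $M^2\hat{\mathbf z}$ are independent. Hence $\mathbf d\ne0$, and $\mathbf d$ is not an eigenvector of $M$. Since $\mathbf A$ is invertible and commutes with $M$, both statements also hold for $\mathbf b$.

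We have $W=-(\mathbf a_z\cdot\mathbf I)(\mathbf n\cdot\mathbf I)$, so

$$W-W^\dagger=-i\,\mathbf b\cdot\mathbf I,\qquad p_z^2+N=\mathbf I\cdot M\mathbf I .$$

Thus $C_S$ is diagonal in the eigenbasis $|m\rangle$ of $\mathbf b\cdot\mathbf I$. In a frame with third axis along $\mathbf b$, the element of $\mathbf I\cdot M\mathbf I$ between $m$ and $m+1$ is a nonzero multiple of $(2m+1)(M_{13}-iM_{23})$. It does not vanish, because $m$ is an integer and $\mathbf b$ is not an eigenvector of $M$. So $C_S$ is scalar.

Subtracting this scalar, we may assume $C_S=0$. The range of $C$ is then a subspace of the triplet space that is invariant under the projectors and $H_{\rm hf}$. We show that it is zero.

Suppose it contains $|z\rangle\zeta$. Applying $P_SH_{\rm hf}$ and $P_SH_{\rm hf}P_\perp H_{\rm hf}$ gives

$$(\mathbf a_z\cdot\mathbf I)\zeta=(\mathbf n\cdot\mathbf I)\zeta=0 .$$

These two directions are independent, so $\zeta=0$.

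Now suppose it contains $|x\rangle\xi_x+|y\rangle\xi_y$. Both $P_SH_{\rm hf}$ and $P_0H_{\rm hf}$ must annihilate this vector. With $\xi_\pm=\xi_x\pm i\xi_y$, this says

$$(p_x\mp ip_y)\xi_\pm=0 .$$

The block $E$ sends $\xi_\pm$ to $\mp p_z\xi_\pm$. If some $\xi_\pm$ were nonzero, $p_x\mp ip_y$ would therefore annihilate an eigenvector $|m\rangle$ of $p_z$.

In a frame along $\mathbf a_z$, write $p_x\mp ip_y=c_0I_3+c_+I_++c_-I_-$. Here $c_0=(M_{xz}\mp iM_{yz})/|\mathbf a_z|\ne0$, because $\mathbf d\neq0$. This forces $m=0$, and then $c_+=c_-=0$. But then $\mathbf a_x$ and $\mathbf a_y$ are parallel to $\mathbf a_z$, contradicting the invertibility of $\mathbf A$. Hence $C=0$, which proves (a).

**Further nuclei.** A nontrivial symmetry exists exactly when the linear map

$$C\mapsto([C,P_S],[C,P_0],[C,H_{\rm hf}])$$

has a kernel on traceless operators. This is a polynomial condition on the tensors, so one symmetry-free example suffices.

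Choose the spin-1 nucleus as in (a). Give the other nuclei isotropic couplings $\varepsilon\gamma_j$, with distinct $\gamma_j>0$. Primes will denote derivatives in $\varepsilon$ at zero, and unprimed operators are evaluated at $\varepsilon=0$.

Suppose that a kernel exists for every $\varepsilon$. Solving over rational functions of $\varepsilon$ and clearing denominators gives a traceless polynomial solution $C_0+\varepsilon C_1+\cdots$ with $C_0\ne0$. By (a), $C_0=1\otimes Y$, where $Y$ acts only on the additional nuclei. We extract three first-order conditions on $Y$.

First, the $P_\perp$ block gives

$$[C_1,q_zS_z]+S_z[Y,q_z']=0 .$$

Multiply by $S_z$ and trace over the electrons and the first nucleus. The first term drops out, leaving $[Y,q_z']=0$.

Next, the singlet block gives $[C_{1,S},W]+[Y,W']=0$, and likewise with $NW$ in place of $W$. Let $\mathrm{tr}$ denote the trace over the first nucleus. Then $Y$ commutes with $\mathrm{tr}\,W'$ and with $\mathrm{tr}\,(NW)'$.

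Since $\mathbf q'-\mathbf p'=\mathbf h_2'$ and $\mathrm{tr}\,I_aI_b=2\delta_{ab}$,

$$W'=ip_z'[p_x,p_y]+ip_z(h_{2x}'p_y-h_{2y}'p_x),\qquad\mathrm{tr}\,W'=2i\,\mathbf d\cdot\mathbf h_2' .$$

The vector $\mathbf d$ is nonzero and perpendicular to $\hat{\mathbf z}$. Commutation with $q_z'$ multiplies the operators $I_{j\pm}$ by the distinct numbers $\pm\gamma_j/2$. Repeated commutators therefore isolate each $I_{j\pm}$ in $\mathbf d\cdot\mathbf h_2'$. Hence $Y$ commutes with every nuclear spin on radical 2.

It follows that $Y$ commutes with $p_z'=q_z'-h_{2z}'$, and so with $NW'$. It must then commute with

$$\mathrm{tr}\,N'W=-2i\big[(M\mathbf d)_xp_x'+(M\mathbf d)_yp_y'\big],$$

where we used $\mathrm{tr}\,I_aI_bI_c=i\varepsilon_{abc}$ and $\mathbf a_\nu\cdot\mathbf b=(M\mathbf d)_\nu$. The transverse part of $M\mathbf d$ is nonzero, because $\mathbf d\cdot M\mathbf d>0$. The same isolation argument now shows that $Y$ commutes with every additional nuclear spin on radical 1.

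Thus $Y$ is scalar. It is also traceless, so $C_0=0$, a contradiction. This proves (b). ∎
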